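# Vernier Alternating-Bias-Assisted Annealing for Transmon Frequency Targeting Below the Relaxation Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Alternating-bias-assisted annealing (ABAA) now sets Josephson-junction resistances across 150-mm wafers with a spread of 0.50%. However, the tuning itself stops within much less than 0.1% of its threshold, and the spread builds up afterward through junction-dependent relaxation. Here, we show theoretically that most of this error can be removed without predicting or suppressing the relaxation. The large junction of an asymmetric SQUID is annealed first and allowed to relax, and the small junction then cancels the measured residual. With published process statistics as inputs, we bound the wafer-scale error of a 6:1 SQUID by 0.10%, or by 0.14% including measurement error and one day of aging. The best reported values are 0.34% for ABAA and 0.17% for laser annealing. Furthermore, we find the exact optimal worst-case error for any number of junctions annealed once each, and show that it falls geometrically with that number. Finally, we derive the voltage schedule that minimizes shorts in parallel ABAA. It is projected to raise the 108-channel throughput gain from 30 to 36–53, or the component yield from 98.8% to 99.3–99.4%, with the second pass included. These results follow from stated models and have not been tested experimentally.

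## I. Introduction

Large superconducting quantum processors need their transmon frequencies placed accurately, both to obtain the intended two-qubit detunings and to avoid collisions [1]. Fabrication leaves a spread of several percent in Josephson-junction (JJ) resistance, so the junctions are trimmed afterward by laser [1,2], electron beam [3], ion beam [4], or ABAA [5].

The best resistance precision known to us is 0.17% (4.7 MHz), obtained by laser annealing on the 349 of 390 qubits that reached a ±0.3% acceptance band [2]. ABAA has reached 0.34% (7.7 MHz) on 221 qubits [6]. Wang *et al.* [7] recently took ABAA to 150-mm wafers. They reported a spread of $0.50\pm0.05\%$ and a component yield of 98.8%, and projected a 30-fold throughput gain for 108 parallel channels.

Other recent studies address the tuning mechanism [8], voltage dependence and stepwise tuning [9], aging [10], and micron-scale junctions [11]. The precision of ABAA remains limited by the resistance rise of about 3% that follows the last pulse. This rise differs between junctions and contains a part that does not shrink with the tuning distance [6,9]. A short corrective anneal therefore starts a new relaxation. In existing practice, both junctions of a SQUID are annealed together [6,12], so this uncertainty acts on the whole Josephson energy.

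In this paper, we confine the final relaxation to a small fraction of the Josephson energy by annealing the junctions separately. We call this *vernier ABAA*. We bound its wafer-scale error under the unchanged screening rule of Ref. [7], solve the worst-case problem exactly for $k$ junctions, and show how to recover the time spent on the extra pass.

Correcting a coarse element with a finer one is a familiar idea from resistor trimming and pipelined converters [13]. Its closest analogue is the sequential programming of weighted memristors by Song *et al.* [14]. Our scheduling argument is the convexity principle of processor speed scaling [15]. The contributions here are the protocol and selection circuit for a SQUID, the error bounds and exact optimum for one-directional trimming with a minimum step, and their consequences for ABAA.

## II. Vernier ABAA at the wafer scale

The Josephson energy at zero flux is proportional to the total normal-state conductance $G$ of the SQUID [16]. We measure conductances in units of the target, so the goal is $G=1$. Relative errors in conductance and resistance have the same magnitude to first order.

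Let the large and small junctions have as-fabricated conductances $g_L$ and $g_S$. Write $g=g_L+g_S$ and $\theta=g_S/g$. Reference [7] accepts components whose resistance is 3% to 25% below target, that is,

$$A\le 1/g\le B,\qquad A=0.75,\quad B=0.97 .$$

The center of this window is $M=0.86$ and its half-width is $H=0.11$. We make three assumptions about junctions that do not short.

1. **Single pass.** A junction of conductance $g_j$ can be aimed at any $z\in[Ag_j,Bg_j]$. After relaxation its conductance is $z(1+e_j)$. Given the as-fabricated values, $e_j$ has root-mean-square (rms) value at most $\sigma_j$. The errors $e_L$ and $e_S$ may be correlated in any way.
2. **Selectivity.** Annealing one junction leaves the other unchanged. Appendix D describes a circuit for this purpose, with one extra probe pad and a wire that is resistive at room temperature and superconducting in operation.
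3. **Drift.** The final conductance of the large junction differs from its value measured between the passes by an amount $n$, which includes aging and measurement error. After calibration of the mean drift, $n$ has zero mean and variance $\sigma_n^2$, and is uncorrelated with the tuning error.

No functional form is assumed for the relaxation. Let $\operatorname{clip}_j$ denote the nearest point of $[Ag_j,Bg_j]$. The protocol has three steps.

1. Anneal the large junction with the aim $z_L=\operatorname{clip}_L(1-Mg_S)$.
2. Let it relax, and measure its conductance $y=z_L(1+e_L)$.
3. Anneal the small junction with the aim $z_S=\operatorname{clip}_S(1-y)$.

Step 1 puts the expected aim of step 3 at the center of its range. An error of either sign can then be corrected, although ABAA only raises resistance and has a minimum step of 3%.

**Result 1 (targeting error).** *For every qubit that passes screening,*

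$$G-1=X+z_Se_S+n, \tag{1}$$

*where the uncorrected part $X$ of the first-pass error satisfies $|X|\le|z_Le_L|$. If $A+\theta H\le1/g\le B-\theta H$, then*

$$|X|=\max\{0,\ |z_Le_L|-Hg_S\}. \tag{2}$$

*Given the as-fabricated conductances, and with $\chi$ the rms value of $X$,*

$$\big\langle(G-1)^2\big\rangle\le(\chi+Bg_S\sigma_S)^2+\sigma_n^2 . \tag{3}$$

The proof is in Appendix A. The first-pass error is removed completely inside the capture window $\pm Hg_S$, and the second-pass error is multiplied by roughly $\theta$.

Let $q$ bound the fraction of screened qubits in the two edge strips where Eq. (2) does not apply. Averaging over the wafer gives $\sigma^2=\sigma_{\rm tune}^2+\sigma_n^2$, with

$$\sigma_{\rm tune}^2\le(\chi_0+B\theta g_{\rm rms}\sigma_S)^2+q\chi_1\left(\chi_1+\frac{2B\theta\sigma_S}{A}\right). \tag{4}$$

Here $\chi_0$ bounds $\chi$ away from the strips, and $\chi_1$ bounds its rms value within them. Suppose that $e_L$ is a centered Gaussian, as is approximately observed [6], and that the density of $g$ does not rise toward the screening limits within the strips. We may then take

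$$\chi_0^2=s_0^2\,\frac{4\varphi(c)}{c^3},\qquad \chi_1^2=s_0^2\left[\frac{0.266}{c}+\frac{2\varphi(c)}{c^3}\right], \tag{5}$$

where $\varphi$ is the standard normal density, $s_0=(1-A\theta/B)\sigma_L$, $m_0=\theta H/B$, and $c=m_0/s_0$.

We evaluate these bounds for $\theta=1/7$. This 6:1 ratio lies within the range already used in transmons [17]. We take one week between passes and one day between the second pass and final probing. The inputs are obtained from Ref. [7] as follows.

- **Second pass.** We use the reported wafer spread, $\sigma_S=0.50\%$.
- **First pass.** On the monitored wafer, the spread grew from 0.44% to 0.51% in one week. Adding this variance to $(0.50\%)^2$ gives 0.56%, which we round up to $\sigma_L=0.60\%$.
- **Population.** Screened qubits have $1/g=0.876\pm0.032$, so $g_{\rm rms}\approx1.144$. A Gaussian with these moments places under 1% of them in the strips. We allow $q=2\%$.
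- **Drift.** The law $\sigma^2=(0.194+0.049\,t/\text{week})\,(\%)^2$ reproduces all eight reported spreads over 14 weeks to 0.03 percentage points. We interpret this as drift with uncorrelated increments, which gives 0.084% in one day. With an assumed measurement error of 0.05%, we take $\sigma_n=0.10\%$.

**Table I.** Upper bounds on the wafer-level rms resistance error from Eq. (4), rounded upward. Errors are relative to the calibrated wafer mean, except in the fourth row.

| Case | $\sigma_L$ | $\sigma_S$ | $\sigma_{\rm tune}$ | $\sigma$ |
|---|---|---|---|---|
| Baseline | 0.60% | 0.50% | **0.10%** | **0.14%** |
| $\theta$ scattered by up to ±10% | 0.60% | 0.50% | 0.12% | 0.15% |
| Noisier small junction | 0.60% | 0.79% | 0.15% | 0.18% |
| Wafer-to-wafer offsets included | 0.70% | 0.64% | 0.15% | 0.18% |
| Non-Gaussian $e_L$, kurtosis at most 6 | 0.60% | 0.50% | 0.21% | 0.23% |

The published spread refers to whole SQUIDs, so $\sigma_S$ is the least certain input. The third row assumes that the within-chip variance, $(0.25\%)^2$ in Ref. [7], scales inversely with junction area, while the rest is common to the chip. With the other baseline inputs fixed, the bound on $\sigma$ stays below 0.17% for $\sigma_S\le0.75\%$, and below 0.50% for $\sigma_S\le2.9\%$.

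The fourth row includes the reported wafer offsets of $0.13\pm0.38\%$ in both passes. The error from the absolute target then falls from 0.64% to at most 0.18%. This matters when chiplets from different wafers are joined.

Subsequent aging is not corrected. Under the same drift law, a further week of storage takes the baseline to about 0.26%, compared with 0.55% for standard ABAA. The second pass should therefore be made as late as possible.

## III. Precision limit for multiple junctions

A smaller final junction has a smaller error but also a narrower capture window. This trade-off can be solved exactly for bounded errors.

Consider $k$ parallel junctions, each annealed once with an arbitrary error $|e|\le\delta<1$. Measurements are exact and there is no drift. A protocol may choose the next junction and its aim from all earlier outcomes. Define

$$\Lambda=\frac{(1+\delta)(B-A)}{2\delta B}, \tag{6}$$

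and assume $\Lambda>1$.

**Result 2 (optimal worst-case error).** *Over all junction sizes and all adaptive protocols, the smallest bound on $|G-1|$ that can be guaranteed is*

$$E_k=\frac{\delta}{\delta+(1-\delta)(1+\Lambda+\dots+\Lambda^{k-1})}. \tag{7}$$

*It is attained by sizes in geometric progression with ratio $\Lambda$, annealed from largest to smallest.*

*Geometric convergence also survives fabrication scatter. Let $\rho\ge1$ and $\lambda=1+(\Lambda-1)/\rho$. Suppose that $\gamma\lambda^{i-1}\le g_i\le\rho\gamma\lambda^{i-1}$ for $i=1,\dots,k$, and that the total $g$ satisfies $A(1+\delta)\le1/g\le B(1-\delta)$. Then an error of at most $\delta B\rho\gamma\le\delta B\rho/(A\lambda^{k-1})$ can be guaranteed.*

The proof is in Appendix B. For $\delta=1.5\%$, three times the reported spread, we have $\Lambda=7.67$ and

$$E_1=1.5\%,\qquad E_2=0.175\%,\qquad E_3=0.023\% .$$

A scatter of $\rho=1.2$ gives $\lambda=6.6$, close to the ratio chosen in Section II. A third junction would bring little practical benefit at present, since two junctions already reduce the rms tuning error to the size of $\sigma_n$.

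Result 2 applies to any trimming method that can address the junctions separately. The 1–14% range and 0.3% acceptance band of laser annealing [2], for example, correspond to $\Lambda\approx19$ for passes that land in the band.

## IV. Parallel ABAA yield and throughput control via channel pacing

In Ref. [7], one annealing voltage is chosen per wafer, and a touchdown lasts until its slowest component finishes. A gain of 30 from 108 channels means that channels are idle 72% of the time. That time can pay for the second pass.

Tuning speed and short probability per pulse both depend exponentially on voltage [7,9]. If a voltage change multiplies the speed by $v$, it therefore multiplies the short rate by $v^p$ for some exponent $p$. We assume $p>1$, which is the statement that faster tuning causes more shorts over a given distance.

Let job $j$ have duration $T_j$ and short rate $h_j$ at the reference voltage. We adopt a cumulative-exposure model [18]: the job finishes when $\int v\,dt=T_j$, and it survives with probability $e^{-\mathcal H_j}$, where $\mathcal H_j=h_j\int v^p\,dt$.

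**Result 3 (optimal pacing).** *Every voltage schedule that finishes job $j$ by time $D$ satisfies*

$$\mathcal H_j\ge h_jT_j\,(T_j/D)^{p-1}. \tag{8}$$

*Equality holds for the constant speed $v_j=T_j/D$. Finishing all channels together therefore maximizes the survival probability of every component at once.*

At the existing touchdown time $D=\max_jT_j$, this strictly lowers the short probability of every component that would have finished early.

The durations need not be known in advance. For the logarithmic profile $R=R_0[1+b\ln(1+t/\tau)]$, the monitored quantity $w=\exp[(R/R_0-1)/b]-1$ equals $\tau^{-1}\int v\,dt$. Once $b$ is calibrated, the optimum is obtained by adjusting each voltage so that $w$ rises linearly to its stopping value at time $D$. This rule does not involve $\tau$, $h_j$, or $p$.

Numerical gains require a distribution of durations. Appendix C uses a one-parameter lognormal model that matches both the 9-channel and the 108-channel gains of Ref. [7].

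**Table II.** Projected performance with 108 channels. The values in Ref. [7] are a gain of 30 and a yield of 98.8%.

| Protocol and metric | $p=2$ | $p=3$ | $p=4$ |
|---|---|---|---|
| Paced single pass: gain at 98.8% yield | 77 | 65 | 55 |
| Paced single pass: yield at a gain of 30 | 99.5% | 99.7% | 99.8% |
| Paced vernier: gain at 98.8% yield | 53 | 44 | 36 |
| Paced vernier: yield at a gain of 30 | 99.3% | 99.4% | 99.3% |

These entries are estimates, not bounds. They count annealing time only, excluding probe movement and the storage interval. Relaxation also depends on voltage [7] and must be calibrated accordingly. Any added scatter enters Eq. (4) through $\sigma_L$ and $\sigma_S$, where it is suppressed in the same way as the existing scatter.

## V. Frequency targeting performance on modular quantum processors

With $f_{01}^{\max}\propto\sqrt G$, the conversion in Ref. [7] is about 22 MHz per 1%. The baseline bound then corresponds to 3.1 MHz in predicted frequency. The predicted rms detuning error is at most 6.2 MHz for any correlation between neighbors, compared with 11 MHz on the 36-qubit processor of Ref. [7].

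**Table III.** Resistance precision and its frequency equivalent.

| Method | Resistance | Frequency | Status |
|---|---|---|---|
| Wafer-scale ABAA [7] | 0.50% | 11 MHz | Measured resistance |
| ABAA, 221 qubits [6] | 0.34% | 7.7 MHz | Measured resistance |
| Laser annealing [2] | 0.17% | 4.7 MHz | Measured resistance |
| Vernier ABAA, baseline | ≤0.14% | ≤3.1 MHz | Calculated |

Better resistance targeting alone will not remove the 30 MHz spread measured after cooldown in Ref. [7]. Only 12 MHz of it was predicted from resistance. If the remainder is independent, it amounts to 27.5 MHz, and our room-temperature protocol leaves it unchanged.

However, Result 1 does not depend on how $y$ is measured. If $y$ is inferred from a preliminary cooldown, as has been done before laser trimming [12], reproducible prediction errors become part of the correctable first-pass error.

As an illustration, take $s_0=1.4\%$ to cover the full 30 MHz, with $\theta=1/3$, $q=8\%$, and $\sigma_S=0.50\%$. Equation (4) gives $\sigma_{\rm tune}\le0.31\%$, or about 7 MHz. If the 5.7 MHz recool stability of Ref. [2] were also achieved, the final spread would be about 9 MHz. This is half the measured 18.4–18.5 MHz of Refs. [2,6]. The estimate requires probe access after the first cooldown, and it borrows the stability figure from a different fabrication process.

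## VI. Conclusion

We have shown that junction-dependent relaxation need not set the precision of ABAA. Annealing the two junctions of an asymmetric SQUID in sequence lowers the calculated wafer-scale error from 0.50% to at most 0.14% under the baseline assumptions, and to at most 0.23% in each of the less favorable cases of Table I. For bounded errors and one anneal per junction, geometric junction sizes are exactly optimal. Pacing the parallel channels minimizes shorts at a given deadline and is projected to more than recover the added annealing time.

Three measurements are needed to test these predictions: (1) the relaxation spread of a separately annealed small junction; (2) the drift of the large junction during and after the second pass; and (3) the effect of the selection circuit on coherence.

# Supplementary Material

## Appendix A: Targeting error bounds

**Capture margins.** Put $z_*=1-z_L$, and define

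$$m_+=Bg_S-z_*,\qquad m_-=z_*-Ag_S .$$

Their sum is $2Hg_S$. There are three cases.

- If $A+\theta H\le1/g\le B-\theta H$, the first aim is not clipped. Then $z_*=Mg_S$ and $m_\pm=Hg_S$.
- If $1/g>B-\theta H$, then $z_L=Bg_L$. Hence $m_+=Bg-1\in[0,Hg_S)$ and $m_->Hg_S$.
- If $1/g<A+\theta H$, then $z_L=Ag_L$. Hence $m_-=1-Ag\in[0,Hg_S)$ and $m_+>Hg_S$.

Both margins are therefore nonnegative for every screened qubit. Since $g_S\ge\theta/B$, we also have $Hg_S\ge m_0$ and $z_L\le1-Ag_S\le1-A\theta/B$.

**Proof of Result 1.** Let $\xi=z_Le_L$, so that $1-y=z_*-\xi$. Write $x_+=\max(x,0)$. The definition of $z_S$ gives

$$X\equiv y+z_S-1=(\xi-m_-)_+-(-\xi-m_+)_+ . \tag{S1}$$

The final conductance is $y+n+z_S(1+e_S)$, which proves Eq. (1). Equation (S1) and the margins above give $|X|\le|\xi|$ and Eq. (2).

Because $z_S\le Bg_S$, Minkowski's inequality bounds the rms value of $X+z_Se_S$ by $\chi+Bg_S\sigma_S$, whatever the correlation of the two errors. Adding the uncorrelated term $n$ proves Eq. (3). ∎

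**Wafer average.** Let $Y=B\theta g\sigma_S$, so $Y\le Y_{\max}=B\theta\sigma_S/A$. Away from the strips, $(\chi+Y)^2\le(\chi_0+Y)^2$. Within them,

$$(\chi+Y)^2\le(\chi_0+Y)^2+\chi^2+2\chi Y_{\max}.$$

Minkowski's inequality gives $\langle(\chi_0+Y)^2\rangle\le(\chi_0+Y_{\rm rms})^2$. The strip averages of $\chi^2$ and $\chi$ are at most $\chi_1^2$ and $\chi_1$. This proves Eq. (4).

**Gaussian errors.** The standard deviation of $\xi$ is at most $s_0$. For $m\ge0$, it follows that

$$\langle(\pm\xi-m)_+^2\rangle\le\psi(m)\equiv s_0^2\int_0^\infty t^2\varphi(t+m/s_0)\,dt .$$

The function $\psi$ is decreasing. The two terms of Eq. (S1) are never both nonzero, so $\chi^2\le\psi(m_+)+\psi(m_-)$. The inequality $\varphi(c+t)\le\varphi(c)e^{-ct}$ gives

$$\psi(m_0)\le 2s_0^2\varphi(c)/c^3 ,$$

and hence the stated $\chi_0$.

In a strip, one margin is at least $m_0$. The other is affine in $g$ and runs from zero to $\theta H/(B-\theta H)$ or to $\theta H/(A+\theta H)$. Both lengths are at least $m_0$. By assumption, the density of this margin is nondecreasing. Chebyshev's integral inequality then bounds the average of $\psi$ by its uniform average, which is at most

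$$\frac1{m_0}\int_0^\infty\psi(m)\,dm=\frac{s_0^3}{3m_0}\int_0^\infty t^3\varphi(t)\,dt=\frac{2\varphi(0)}{3}\,\frac{s_0^2}{c}<\frac{0.266\,s_0^2}{c}.$$

This completes the proof of Eq. (5).

**Other cases.** If only $\langle\xi^4\rangle\le6s_0^4$ is known, use $(|\xi|-m)_+\le\xi^2/(4m)$, which follows from $(|\xi|-2m)^2\ge0$. We may then take $\chi_0=\sqrt6\,s_0^2/(4m_0)$ and $\chi_1=s_0$.

If $\theta$ varies independently of $g$ within ±10% of its mean, apply the argument at each $\theta$. It suffices to use the smallest $\theta$ in $m_0$ and $s_0$, the largest in $Y_{\max}$, and the rms value in $Y_{\rm rms}$. That rms value is at most 1.005 times the mean.

**Table S1.** Intermediate values for Table I, in percent.

| Case | $m_0$ | $s_0$ | $\chi_0$ | $\chi_1$ | $Y_{\rm rms}$ | $Y_{\max}$ | Bound on $\sigma_{\rm tune}$ |
|---|---|---|---|---|---|---|---|
| Baseline | 1.620 | 0.534 | 0.013 | 0.158 | 0.079 | 0.092 | 0.098 |
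| Scattered $\theta$ | 1.458 | 0.540 | 0.025 | 0.171 | 0.080 | 0.102 | 0.111 |
| Noisier small junction | 1.620 | 0.534 | 0.013 | 0.158 | 0.125 | 0.146 | 0.143 |
| Offsets included | 1.620 | 0.623 | 0.035 | 0.201 | 0.101 | 0.118 | 0.142 |
| Kurtosis at most 6 | 1.620 | 0.534 | 0.108 | 0.534 | 0.079 | 0.092 | 0.206 |

## Appendix B: Optimal worst-case error

Fix a tolerance $E$, and write $A'=A(1+\delta)$ and $B'=B(1-\delta)$. Equation (6) is equivalent to

$$B'-A'=2\delta B(\Lambda-1). \tag{S2}$$

For a set $J$ of unannealed junctions, let $W(J)$ be the set of values $r$ for which some protocol guarantees a final total conductance of those junctions within $E$ of $r$. Thus $W(\varnothing)=[-E,E]$.

We claim that $W(J)$ is either empty or an interval $[\ell,\ell+d]$ with

$$\ell=-E+A'\sum_{j\in J}g_j,\qquad d\le2E\Lambda^{|J|},\qquad \ell+d\le E+\frac{1-\delta}{\delta}E\sum_{i=0}^{|J|-1}\Lambda^i . \tag{S3}$$

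**Induction.** The claim holds for the empty set. Suppose junction $j$ is annealed first, with aim $z$. If $W(J\setminus j)$ is empty, no target can be guaranteed. Otherwise, write $W(J\setminus j)=[\ell,\ell+d]$. The protocol can succeed for every error exactly when $r-z(1+e)$ lies in this interval for all $|e|\le\delta$, that is, when

$$\ell+(1+\delta)z\le r\le\ell+d+(1-\delta)z .$$

This range is nonempty exactly when $z\le d/(2\delta)$. Set $\bar z=\min\{Bg_j,\ d/(2\delta)\}$. If $\bar z<Ag_j$, no aim works. Otherwise, the ranges vary continuously with $z\in[Ag_j,\bar z]$, and their union is

$$\big[\ell+A'g_j,\ \ \ell+d+(1-\delta)\bar z\big]. \tag{S4}$$

Using $g_j\ge\bar z/B$ and Eq. (S2), its width is at most

$$d+\frac{B'-A'}{B}\,\bar z=d+2\delta(\Lambda-1)\bar z\le\Lambda d .$$

Its right endpoint exceeds $\ell+d$ by at most $(1-\delta)d/(2\delta)$, which is at most $(1-\delta)E\Lambda^{|J|-1}/\delta$. Its left endpoint is $-E+A'\sum_{i\in J}g_i$, whichever $j$ was chosen. The nonempty intervals for different choices of $j$ are therefore nested, and $W(J)$ is the longest of them. This proves the claim, including for protocols that choose the order adaptively.

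**Lower bound.** Success requires $1\in W(\{1,\dots,k\})$. The last inequality of Eq. (S3) then gives $E\ge E_k$.

**Attainment.** Take $E=E_k$ and $g_i=E\Lambda^{i-1}/(\delta B)$. Add the junctions to $J$ in the order $i=1,\dots,k$, which is the reverse of the annealing order. At step $i$ we have $d=2E\Lambda^{i-1}$ and $\bar z=Bg_i=d/(2\delta)$. Every inequality above is then an equality, and the final right endpoint is 1.

**Fabrication scatter.** Take $E=\delta B\rho\gamma$ and the same order. Suppose that $\bar z=Bg_l$ at all steps $l\le i$. By Eqs. (S2) and (S4), the width after $i$ steps is

$$d_i=2E+(B'-A')\sum_{l\le i}g_l\ \ge\ 2\delta B\gamma\left[\rho+(\Lambda-1)\frac{\lambda^i-1}{\lambda-1}\right]=2\delta B\rho\gamma\lambda^i .$$

This is at least $2\delta Bg_{i+1}$, so $\bar z=Bg_{i+1}$ at the next step. By induction from $i=0$, the final interval is $[A'g-E,\ B'g+E]$. It contains 1 when $A'\le1/g\le B'$. Finally, $\gamma\lambda^{k-1}\le g\le1/A$, which gives the stated bound. ∎

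## Appendix C: Channel pacing

**Proof of Result 3.** Set $v=0$ whenever the channel is idle. Since $p>1$, Jensen's inequality gives

$$\frac1D\int_0^Dv^p\,dt\ge\left(\frac1D\int_0^Dv\,dt\right)^p=\left(\frac{T_j}{D}\right)^p,$$

with equality for constant $v$. The inequality holds for each realized schedule, so it also covers feedback control. ∎

**Duration model.** For Table II, we take $\ln T$ to be linear in the tuning distance and Gaussian with standard deviation $\omega$. Let $\bar T$ be the mean duration. Replacing the sum of $N$ durations by $N\bar T$, the median unpaced gain is approximately

$$N\exp(\omega^2/2-\omega\zeta_N),$$

where $\zeta_N$ is the median of the largest of $N$ independent standard normal variables. With $\zeta_{108}=2.489$, a gain of 30 gives $\omega=0.583$ as the smaller root. With $\zeta_9=1.446$, the same model gives 4.6 for nine channels, against the reported value of about 4.5 [7].

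**Work in the two passes.** Couplers receive a single pass. For qubits, the first-pass factor $z_L/g_L=(1/g-\theta M)/(1-\theta)$ has mean 0.8787 and standard deviation 0.0373. This shifts the mean of $\ln T$ by $-0.049$ and raises its standard deviation to 0.680. The second-pass factor has mean 0.86 and standard deviation about 0.032, which shifts the mean of $\ln T$ by $0.292$. Relative to standard ABAA, the moment $\langle T^p\rangle$ is therefore multiplied by

$$K_L=e^{-0.049p+0.061p^2},\qquad K_S=e^{0.292p}.$$

We give all components the same reference short rate and divide it between junctions in proportion to area. Of the 108 components, 36 are qubits, so the average factor is

$$K=\frac23+\frac{6K_L+K_S}{21}.$$

This equals 1.08, 1.21, and 1.45 for $p=2$, 3, and 4.

We assume that a 108-channel second-pass touchdown serves the qubits of three such sets. With the same deadline $D$ in both passes, the time per set is $4D/3$. The gain over serial ABAA is then $\Gamma=81\bar T/D$. Equation (8) gives the mean hazard relative to the unpaced process as

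$$\frac{\bar{\mathcal H}}{\bar{\mathcal H}_0}=K\left(\frac{\Gamma\,e^{p\omega^2/2}}{81}\right)^{p-1}. \tag{S5}$$

For a paced single pass, replace $K$ by 1 and 81 by 108. Table II follows from Eq. (S5), with yield $\approx e^{-\bar{\mathcal H}}$ and $\bar{\mathcal H}_0\approx-\ln(738/747)=0.0121$ from Ref. [7].

**Range of $p$.** In Ref. [7], the short rate changes more than 100-fold over 100 mV of breakdown voltage. Reference [9] finds that the tuning speed changes by a factor of $e$ per 55–91 mV of applied voltage. Treating the two voltage shifts as equivalent suggests $p$ of roughly 2.5 to 4. This combines data from different processes and is only a guide. Table II also assumes that the exponential laws hold at all the voltages used.

## Appendix D: Selective annealing circuit

Let the large junction join the transmon electrodes $a$ and $b$. Let the small junction join $a$ to an added probe pad $c$, and close the SQUID with a thin superconducting link from $c$ to $b$. At room temperature this link is a resistor, so $b$ and $c$ can be held at different voltages. This is the guarding method of in-circuit testing.

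Hold $V_a=0$. The three operating modes are:

| Operation | $V_b$ | $V_c$ |
|---|---|---|
| Anneal the large junction | $\pm V_{\rm anneal}$ | 0 |
| Anneal the small junction | 0 | $\pm V_{\rm anneal}$ |
| Monitor the total conductance | $V_m$ | $V_m$ |

At low bias, the current collected at $a$ is $G_LV_b+G_SV_c$, where $G_L$ and $G_S$ are the present junction conductances. It contains no link current. Each conductance can thus be measured separately, with the pad voltages set by Kelvin sensing.

The protocol is insensitive to errors in this separation. Suppose the total is measured correctly but $y$ is underestimated by $\eta$. Let the calibrated relaxation multiply a conductance by $1-\beta$, with $\beta\approx0.03$. The second pass then stops at a true small-junction conductance of $(1-y+\eta)/(1-\beta)-\eta$. After relaxation, the total is $1+\beta\eta$, so only 3% of the separation error remains.

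As an order-of-magnitude example, take a niobium link 150 µm long, 0.5 µm wide, and 100 nm thick, with a resistivity of 18 µΩ cm.

- Its resistance is 540 Ω, so it carries 1.6 mA and dissipates 1.4 mW at 0.86 V.
- Its inductance is of order $L_{\rm link}=0.2$ nH. For a SQUID inductance $L_J=6$ nH, it changes the total inductance by $\theta^2L_{\rm link}/L_J\approx0.07\%$. This is a fixed design offset, and a 10% link variation contributes only 0.007%.
- A pad capacitance of 20 fF places the added circuit mode near 80 GHz.

The design has costs that we have not quantified. A longer, narrower loop increases flux noise [19], and the pad adds dielectric participation. The second pass also changes the junction asymmetry slightly, so the protocol targets $f_{01}^{\max}$ but does not control $f_{01}^{\min}$.
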